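\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb{R}}
\newcommand\rel{\leftrightarrow}

\begin{document}

\title{Causal order and conformal structure of continuous spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homeomorphisms that preserve causal curves between spacetimes of
dimension at least three whose metrics are merely continuous. No
differentiability, Lipschitz or measure-theoretic condition is imposed on
such a mapping $f$. We prove the following.
\begin{enumerate}
\item Every nonempty open set contains a set of positive measure at whose
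points $f$ is differentiable and conformal.
\item If the metrics are H\"older continuous with exponent $\alpha\in(0,1)$,
then $f$ is a conformal $C^{1,\alpha}$ diffeomorphism on a dense open set.
\end{enumerate}
For every $\alpha$, this open set may fail to be the whole spacetime.
The proof carries the Mori--\v{S}emrl alternative between standard and
degenerate lightlikeness preservers over to the blow-ups of $f$.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and preliminaries}

\section{Introduction}

\subsection{Short description of the result}
By a \emph{spacetime} we mean a smooth connected manifold with a continuous
Lorentzian metric and a time orientation. A \emph{causal curve} is a locally
Lipschitz curve whose derivative is future-directed and causal almost
everywhere. Alexandrov and Zeeman showed that the causal order of Minkowski
space determines its conformal structure \cite{Al,Ze}. The curved version is
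due to Hawking, King and McCarthy \cite{HKM}; see also Malament \cite{Ma}.

\begin{theorem}\label{hkm}
Let $M$ and $N$ be strongly causal spacetimes of dimension $n\ge3$ with
smooth metrics. A bijection $M\to N$ that preserves the chronological
relation in both directions is a smooth conformal diffeomorphism.
\end{theorem}

Continuous metrics arise in general relativity, for instance at the Cauchy
horizons of black holes \cite{DL}, and much of their theory is built on the
causal order. It is therefore natural to ask whether this order still
determines the metric up to a conformal factor. The proof of Theorem
\ref{hkm} rests on null geodesics and the exponential map, and neither is
available. For H\"older metrics, even light cones may have interior points
\cite{CG}.

A homeomorphism $f\colon(M,g)\to(N,h)$ is called \emph{causal} if $f$ and
$f^{-1}$ map causal curves to causal curves, up to reparametrization. For
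strongly causal spacetimes, this just says that $f$ preserves the causal
order in both directions. Indeed, nearby points on the image of a causal
curve are then joined by short causal curves, so this image is Lipschitz and
causal when parametrized by a local time coordinate. We say that $f$ is
\emph{conformal at $p$} if it is differentiable at $p$ and
$(Df_p)^*h=c\,g_p$ for some $c>0$. Here is our main result.

\begin{theorem}\label{main}
Let $f\colon(M,g)\to(N,h)$ be a causal homeomorphism between spacetimes of
dimension $n\ge3$.
\begin{enumerate}
\item Every nonempty open subset of $M$ contains a set of positive Lebesgue
measure at whose points $f$ is conformal.
\item If $g$ and $h$ are locally of class $C^{0,\alpha}$, $0<\alpha<1$, then
$f$ restricts to a conformal $C^{1,\alpha}_{\rm loc}$ diffeomorphism between
dense open subsets of $M$ and $N$.
\end{enumerate}
\end{theorem}

Both statements fail for $n=2$, and the exceptional set in (2) can be
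nonempty for every $n$ and $\alpha$ (Subsection \ref{examples}).

\subsection{Earlier work and the idea of the proof}
Braun \cite{Br1} raised the problem of extending his reconstruction theorem,
which relies on Theorem \ref{hkm}, to nonsmooth metrics. The closest result
that we know is \cite{Br2}. There he proves regularity theorems for
isometries, and for maps preserving the time separation, between H\"older
spacetimes. The map is assumed to be locally bi-Lipschitz, and he asks
whether this can be dropped. Sbierski \cite{Sb} studied the boundary
regularity of isometries between spacetime extensions, and showed that it can
fail for H\"older metrics. In Theorem \ref{main} the map is only required to
respect the order. The main difficulty is to find a single place where it
does not degenerate. Since the Lorentz group is not compact, an
order-preserving map might compress every small ball towards a light ray.

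The idea for dealing with this comes from Mori and \v{S}emrl \cite{MS}. They
consider arbitrary maps of four-dimensional Minkowski space that preserve
lightlikeness in one direction. Such a map is either standard or degenerate,
and in the latter case its range essentially lies in a light cone or a light
ray. The degenerate maps have a rigid structure of their own. We also borrow
the device behind their identity-type theorem \cite[Subsection 3.7]{MS}:
information passes to an event from two light rays through it, and this step
is applied twice.

We prove an alternative of the same kind for the blow-ups of $f$. These are
multivalued and only partially defined, and the dimension is arbitrary, so we
cannot quote the theorem of \cite{MS}. One standard blow-up gives regularity
nearby. If all blow-ups in a region were degenerate, their rigidity would
force two level sets of a time function to cross.

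\subsection{Structure of the paper}
Section \ref{basic} introduces blow-ups and proves the alternative. Section
\ref{standard} treats the standard case (Theorem A). It uses Campanato's
iteration \cite{Ca}, and a stopping time argument with Korn's inequality in
the tradition of John and Reshetnyak \cite{Jo,Re}. In Section
\ref{degenerate} we give examples, state the key result on the degenerate
case (Theorem B), and deduce Theorem \ref{main}. Theorem B is proved in
Section \ref{proofB}.

\subsection{Further research directions}
We do not know whether $f$ must be conformal almost everywhere, even for
H\"older metrics. We also take the continuity of $f$ and $f^{-1}$ as an
assumption, and do not study when it follows from the order alone.

\section{Basic concepts}\label{basic}

From now on $n\ge3$. We write points of $\bR^n$ as $z=(t,x)$, and
$e_0,\dots,e_{n-1}$ for the standard basis. Lines parallel to $e_0$ are called
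\emph{vertical}. The symbols $\ll$, $\le$, $I^\pm$, $J^\pm$ refer to the
Minkowski metric $\eta=-dt^2+|dx|^2$. A \emph{diamond} is a set
$I(a,b)=I^+(a)\cap I^-(b)$, and its \emph{axis} is the open segment from $a$
to $b$. We often use the fact that the sum of two non-parallel future causal
vectors is timelike.

The problem is local. We use charts to regard $f$ as a homeomorphism of an
open set $U\subset\bR^n$ onto another such set. We may assume that, for both
metrics, $(1,v)$ is future timelike if $|v|\le0.9$, and that all future causal
vectors $(s,v)$ satisfy $|v|\le1.1s$. Put
\[
T=t\circ f .
\]
This continuous function increases strictly along causal curves.

\subsection{Tangent relations}
A \emph{blow-up} at $p\in U$ is a sequence of maps
\[
f_k(z)=\frac{f(p_k+r_kz)-y_k}{m_k},\qquad p_k\to p,\quad y_k\to f(p),\quad
r_k,m_k\to0^+ .
\]
Along a subsequence, the graphs of $f_k$ converge in the sense of Kuratowski
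to a closed set $\Gamma\subset\bR^n\times\bR^n$. We call $\Gamma$ a
\emph{tangent relation} at $p$. If $(z,y)\in\Gamma$, we write $z\rel y$ and
call $y$ an \emph{image} of $z$, and $z$ a \emph{preimage} of $y$. A point
may have no image, or several.

The rescaled metrics converge locally uniformly to the constant metrics $g_p$
and $h_{f(p)}$. After linear changes of coordinates and multiplication by
constants, we take both limits to be $\eta$. This can be done without
changing the vertical direction in the source or the function $t$ in the
target.

\begin{lemma}\label{lift}
Let $z\rel y$.
\begin{enumerate}
\item[(a)] If $z'\rel y'$, then $z\ll z'$ implies $y\le y'$, and $y\ll y'$
implies $z\le z'$.
\item[(b)] If $z\ll z'$, there is a continuous path $(z(s),y(s))$ in $\Gamma$,
starting at $(z,y)$, such that $z(s)$ moves monotonically along the segment
$[z,z']$ and $y(s)$ is nondecreasing for $\le$. Either $z(s)$ reaches $z'$, or
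$t(y(s))\to\infty$.
\end{enumerate}
Statement (b) remains true with time reversed, and with source and target
interchanged.
\end{lemma}

\begin{proof}
Choose $z_k\to z$ with $f_k(z_k)\to y$, and let $z_k'\to z'\gg z$. For large
$k$ the segment $[z_k,z_k']$ is causal, so its image is a causal curve. The
graph of $f_k$ over the segment is uniformly Lipschitz when parametrized by
the sum of the two time coordinates. By the Arzel\`a--Ascoli theorem, a
subsequence converges on bounded parameter intervals, and both components of
the limit are monotone for $\le$. This proves (b) and the first half of (a).
The rest follows by symmetry.
\end{proof}

We call the path in (b) a \emph{lift} of the segment. Note that if
$z\ll w\ll z'$ and both $z$ and $z'$ have images, then so does $w$.

\begin{definition}
A tangent relation is \emph{standard} if, over some nonempty open set, it is
the graph of a smooth conformal diffeomorphism. Otherwise it is
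\emph{degenerate}.
\end{definition}

\subsection{The alternative}

\begin{lemma}\label{alt}
Let $\Gamma$ be degenerate, and let $W$ be a diamond all of whose points have
images. Then $W$ contains a diamond with vertical axis such that all images of
its points lie on one null line.
\end{lemma}

\begin{proof}
Suppose that $w\ll w'$ in $W$ have images $y,y'$ with $y\not\ll y'$. Then all
images of points of $I(w,w')$ lie in $J^+(y)\cap J^-(y')$. This is a null
segment or a point, and we are done. So assume that $w\ll w'$ always implies
$y\ll y'$. We show that $\Gamma$ is standard.

First, spacelike separated points $w,w'\in W$ have spacelike separated images
$y,y'$. Indeed, if $y\le y'$, then the images of $w-\delta e_0$ lie in
$I^-(y')$. Hence $w-\delta e_0\le w'$ for all small $\delta>0$, which is false.

By monotonicity, the images of $w\pm\delta e_0$ have limits $f^\pm(w)$ as
$\delta\to0^+$, and these limits are images of $w$. Call $w$ \emph{regular}
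if $f^-(w)=f^+(w)$. A regular point has exactly one image, and $\Gamma$ is
continuous there by Lemma \ref{lift}(a). On each vertical line, all but
countably many points of $W$ are regular.

Let $w_1$ be a regular point of $\partial J^+(w)$, with image $y_1$. Since
$w+\delta e_0\ll w_1+2\delta e_0$, we have $f^+(w)\le y_1$. Moreover
$f^-(w)\not\ll y_1$, for otherwise $w\le w_1-\delta e_0$ for small $\delta$.
If $w$ is not regular, it follows that $y_1$ lies on a null line through the
distinct points $f^-(w)$ and $f^+(w)$. Therefore:
\begin{center}
\emph{if $\partial J^+(w)$ contains two spacelike separated regular points,
then $w$ is regular.}
\end{center}
We apply this twice. Given $w\in W$ and a small $\rho>0$, put
\[
w_\sigma=w+\rho(e_0+\sigma e_1),\qquad
s_{\sigma\tau}=w_\sigma+\rho(e_0+\tau e_2),\qquad\sigma,\tau=\pm1 .
\]
The light cones of $w$, $s_{\sigma+}$ and $s_{\sigma-}$ meet at $w_\sigma$
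with linearly independent normals. Move each $s_{\sigma\tau}$ slightly to a
regular point. The three cones still meet at a point $w_\sigma'$ near
$w_\sigma$. Both points $w_\pm'$ are regular, and hence so is $w$.

Thus $\Gamma$ is the graph of a continuous map $\phi$ over $W$. It separates
timelike and spacelike separated points. If $w'\in\partial J^+(w)\setminus\{w\}$,
there is $w''\gg w$ in $W$ that is spacelike to $w'$, so again
$\phi(w)\ne\phi(w')$. Hence $\phi$ is injective, and open by invariance of
domain. Together with Lemma \ref{lift}(a), this shows that $\phi$ maps each
small diamond onto a diamond and preserves $\ll$ in both directions. By the
flat case of Theorem \ref{hkm}, it is a smooth conformal diffeomorphism there.
\end{proof}

\subsection{Touching points}
We call $p\in U$ a \emph{touching point} if there are a constant $C$ and a
linear functional $L$, positive on the future causal vectors of $g_p$, such
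that
\[
L(z-p)\ge-C|z-p|^2\quad\text{for all $z$ near $p$ with $T(z)\ge T(p)$.}
\]

\begin{lemma}\label{touch}
Touching points are dense in $U$.
\end{lemma}

\begin{proof}
We use proximal aiming \cite[Chapter 4]{CLSW}. Suppose that a neighborhood of
$z_0$ contains no touching point, and put $E=\{T\ge T(z_0)\}$. Fix a small
step $\tau>0$. Given $z_i$, let $p_i$ be a nearest point of $E$, and put
$L_i=\langle p_i-z_i,\cdot\rangle$, with the Euclidean inner product. Then
$2L_i(z-p_i)\ge-|z-p_i|^2$ on $E$. If $z_i\notin E$, then $T(p_i)=T(z_0)$,
and $p_i$ is not a touching point. So in all cases there is a future causal
vector $v_i$ at $p_i$ with $t(v_i)=1$ and $L_i(v_i)\le0$. For
$z_{i+1}=z_i-\tau v_i$ we get
\[
\operatorname{dist}(z_{i+1},E)^2\le\operatorname{dist}(z_i,E)^2+3\tau^2 .
\]
Let $\tau\to0$ on a short fixed time interval. A subsequence of these polygons
converges to a curve in $E$ that starts at $z_0$. It is a past-directed causal
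curve, because the cones are convex and vary continuously. But $T$ decreases
strictly along such a curve, a contradiction.
\end{proof}

\part{Main results and their proofs}

\section{Standard tangent relations}\label{standard}

\begin{theorema}
Suppose that $f$ has a standard tangent relation at $p$. Then every
neighborhood of $p$ contains a set of positive measure at whose points $f$ is
conformal. If $g,h\in C^{0,\alpha}_{\rm loc}$ with $0<\alpha<1$, then every
neighborhood of $p$ contains an open set on which $f$ is a conformal
$C^{1,\alpha}$ diffeomorphism.
\end{theorema}

Let $\Gamma$ be the graph of a conformal map $\phi$ over an open set $W$.
Squeezing points between $w-\delta e_0$ and $w+\delta e_0$, we see that
$f_k\to\phi$ locally uniformly on $W$. Magnify a small ball about some
$w\in W$, compose with $D\phi(w)^{-1}$, and take $k$ large. For any $\delta>0$
this gives affine coordinates in which, up to constant factors in the metrics,
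\begin{equation}\label{near}
|f-\mathrm{id}|\le\delta,\qquad|g-\eta|\le\delta,\qquad|h-\eta|\le\delta
\qquad\text{on }B_4 .
\end{equation}
Here $B_r=B(0,r)$, and $B_4$ lies in a prescribed neighborhood of $p$. In the
H\"older case, the H\"older seminorms of $g$ and $h$ are also at most
$\delta$. By degree theory, $f(B_4)\supset B_{4-\delta}$.

If $f$ is differentiable at a point and its derivative is invertible, then
this derivative maps one causal cone onto the other. So $f$ is conformal at
that point, and we only have to produce invertible derivatives.

\subsection{Improvement of flatness}
Fix an even smooth function $\varphi\ge0$ with integral one and support in
$B_1$, and let $\varphi_r=r^{-n}\varphi(\cdot/r)$. For $z\in B_1$ and
$0<r\le1$, put $F(z,r)=f*\varphi_r(z)$, $A(z,r)=D_zF(z,r)$, and
\[
\beta(z,r)=\frac1r\sup_{|z'-z|\le r}|f(z')-F(z,r)-A(z,r)(z'-z)| .
\]
Up to a constant factor, $r\beta(z,r)$ is the uniform distance on $B(z,r)$
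from $f$ to the affine maps.

\begin{lemma}\label{improve}
There are $\kappa_0,R,C>0$, depending only on $n$, with the following
property. Put $\beta=\beta(z,r)$ and $A=A(z,r)$, and assume that $\delta$,
$\beta$ and $|A-I|$ are at most $\kappa_0$. Let $\omega\in(0,4\delta]$ bound
the oscillations of $g$ on $B(z,r)$ and of $h$ on $B(f(z),2r)$. Then
\begin{gather}
|\eta(A\ell,A\ell)|\le C(\beta+\delta)\quad
\text{for all $\eta$-null $\ell$ with $|\ell|=1$},\label{conf}\\
\beta(z,\lambda r)\le C\lambda\beta+C\lambda^{-1}(\beta^2+\omega)\quad
\text{for }0<\lambda\le1/R.\label{decay}
\end{gather}
\end{lemma}

\begin{proof}
Put $R=100n$. Translate and dilate so that $z=f(z)=0$ and $r=R$. Let $u$ be
the difference between $f$ and the affine map in the definition of $\beta$, so
that $|u|\le C\beta$ on $B_R$. Write $Q$ for $h_0$ and for its quadratic form.

Let $\ell$ be future null for $g_0$ with $1\le t(\ell)\le2$, let
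$w\in B_{R/2}$, and put $\sigma=\Lambda\omega$ with a large constant
$\Lambda$. Then
\begin{equation}\label{pm}
Q\bigl(f(w+\ell+\sigma e_0)-f(w)\bigr)\le C\omega,\qquad
Q\bigl(f(w+\ell-\sigma e_0)-f(w)\bigr)\ge-C\omega .
\end{equation}
The first inequality holds because the segment from $w$ to
$w+\ell+\sigma e_0$ is causal, and hence so is its image. If the second one
failed, the segment from $f(w)$ to $f(w+\ell-\sigma e_0)$ would be causal. Its
preimage would be a causal curve with time extent at most $2$, and so would
stay in $B_R$. Then $\ell-\sigma e_0$ would lie within $C\omega$ of the future
cone of $g_0$, with $C$ independent of $\Lambda$. This is false for large
$\Lambda$.

Put $\xi_\ell=2Q(A\ell,\cdot)$ and $\varepsilon=\beta^2+\omega$. Expanding
\eqref{pm}, we obtain
\begin{multline}\label{twosided}
\xi_\ell(u(w+\ell+\sigma e_0))+Q(A\ell)-C\varepsilon\le\xi_\ell(u(w))\\
\le\xi_\ell(u(w+\ell-\sigma e_0))+Q(A\ell)+C\varepsilon .
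\end{multline}
In particular $|Q(A\ell)|\le C(\beta+\omega)$, which gives \eqref{conf}.

Since $n\ge3$, there are $n^2$ future $\eta$-null vectors with $t=1$ such that
any $n$ of them are linearly independent. Perturb them by $O(\delta)$ to
$g_0$-null vectors $\ell_{ij}$ with $t=1$, where $1\le i,j\le n$. For each
$i$, the covectors $\xi_{ij}=\xi_{\ell_{ij}}$ form a basis, whose dual basis
$(b_{ij})_j$ is bounded. Fix a smooth probability density $\chi$ supported in
$[1,2]$, and define
\[
M_{ij}u(w)=\int u(w+s\ell_{ij})\chi(s)\,ds,\qquad
P_iu=\sum_j\xi_{ij}(M_{ij}u)\,b_{ij}.
\]
Apply \eqref{twosided} to $s\ell_{ij}$, divide by $s$, and integrate against
$\chi$. For every linear functional $\mu$ of bounded norm, we get
\[
\mu(u(w))\le\sum_j\mu(b_{ij})
\bigl[\xi_{ij}(M_{ij}u(w\pm\sigma e_0))+c_{ij}\bigr]+C\varepsilon .
\]
Here the constants $c_{ij}$ do not depend on $w$ or $\mu$, and the sign in the
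$j$th term is opposite to that of $\mu(b_{ij})$.

Use this with $i=1$, then inside each term with $i=2$, and so on up to $i=n$.
For $w\in B_1$, we obtain an upper bound for $\mu(u(w))$ by
$\mu(P_1\cdots P_nu(w)+c)+C\varepsilon$, where $c$ is a fixed vector, except
that each term is shifted vertically by at most $n\sigma$. Every term contains
averages along $n$ independent directions. It is therefore a convolution of
$u$ with a smooth kernel of bounded $C^2$ norm, and removing its shift costs
at most $C\beta\sigma\le C\varepsilon$.

Since $\mu$ is arbitrary, $\tilde u=P_1\cdots P_nu+c$ satisfies
$|u-\tilde u|\le C\varepsilon$ and $|D^2\tilde u|\le C\beta$ on $B_1$.
Taylor's formula gives \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem A}
Put $\alpha=0$ if the metrics are only continuous. With $C$ as in
\eqref{decay}, fix $\lambda\le1/R$ such that $4C\lambda\le\lambda^\alpha$.
From now on constants may depend on $\lambda$. For $z\in B_1$, write
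$\beta_j=\beta(z,\lambda^j)$ and $A_j=A(z,\lambda^j)$. By \eqref{near}, we
have $\beta_0+|A_0-I|\le C\delta$. As long as $|A_j-I|\le\kappa_0$ and
$\beta_j\le\min(\lambda^2,\kappa_0)$, Lemma \ref{improve} gives
\begin{equation}\label{iter}
\beta_{j+1}\le\tfrac12\lambda^\alpha\beta_j+C\delta\lambda^{j\alpha},\qquad
|A_{j+1}-A_j|\le C\beta_j .
\end{equation}

Suppose that $\alpha>0$ and $\delta$ is small. By induction,
$\beta_j\le C\delta\lambda^{j\alpha}$ and $|A_j-I|\le C\delta$ for all $j$ and
all $z\in B_1$. By Campanato's criterion, $f\in C^{1,\alpha}(B_1)$, and
$|Df-I|\le C\delta$. This proves the second assertion.

Now let $\alpha=0$. We fix a small $\kappa\le\kappa_0/3$, and then take
$\delta$ much smaller than $\kappa$. Put $\rho(z)=\lambda^j$ if $j$ is the
first index with $|A_j-I|>\kappa$, and $\rho(z)=0$ if there is no such index.
By \eqref{iter}, we have $\beta_j\le C\delta$ and
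$|A_j-I|\le\kappa+C\delta$ whenever $\lambda^j\ge\rho(z)$. Also $\rho\le1/20$.
The function
\[
d(z)=\inf\{\rho(z')+|z-z'|:z'\in B_1\}
\]
is $1$-Lipschitz, and $d\le\rho$. If $d(z)<s\le1/2$, then $B(z,s)$ lies in a
ball $B(z',2s)$ with $\rho(z')<s$. Hence
\begin{equation}\label{control}
\beta(z,s)\le C\delta,\qquad|A(z,s)-I|\le2\kappa\qquad(d(z)<s\le1/2).
\end{equation}

\begin{claim}
The set $\{z\in B_{1/4}:\rho(z)>0\}$ has measure at most $C\delta^2/\kappa^2$.
\end{claim}

\begin{proof}
For $0<\tau\le1/20$, define a Lipschitz map on $B_1$ by
$v(z)=F(z,d(z)+\tau)-z$. Since $\varphi$ is even, we have $|v|\le\delta$ and
$|\partial_sF(z,s)|\le C\beta(z,s)$. Thus
$Dv=A(z,d(z)+\tau)-I+O(\delta)$ almost everywhere. By \eqref{conf} and
\eqref{control},
\[
|\eta(Dv\,\ell,\ell)|\le C(\delta+\kappa|Dv|)\quad
\text{for all null $\ell$ with $|\ell|=1$.}
\]
For compactly supported Lipschitz maps $w$ we have the Korn inequality
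\[
\int|Dw|^2\le C\int\!\!\int|\eta(Dw\,\ell,\ell)|^2\,d\ell\,dz ,
\]
where $\ell$ runs over the unit null vectors. It follows from Plancherel's
theorem. Indeed, the symbol $\zeta(\ell)\,\eta(a,\ell)$ cannot vanish for all
such $\ell$ when $\zeta$ and $a$ are nonzero, because two hyperplanes do not
cover the null cone.

Apply this inequality to the product of $v$ and a cutoff function. For small
$\kappa$, the term containing $\kappa|Dv|$ can be absorbed, and we get
$\int_{B_{1/2}}|Dv|^2\le C\delta^2$.

Let $z\in B_{1/4}$ and $\rho=\rho(z)>\tau$. On $B(z,\rho)$ we have
$d+\tau\le3\rho$. So \eqref{control} with $s=4\rho$ gives
$|\mathrm{id}+v-f|\le C\delta\rho$ on this ball. Consequently,
\[
|Dv*\varphi_\rho(z)|\ge|A(z,\rho)-I|-C\delta\ge\kappa/2 .
\]
By the Hardy--Littlewood maximal inequality, such points $z$ form a set of
measure at most $C\delta^2/\kappa^2$. Let $\tau\to0$.
\end{proof}

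For small $\delta$, the set $\{\rho=0\}$ therefore has positive measure. At
each of its points $z$, \eqref{control} gives
$|f(z')-f(z)-(z'-z)|\le3\kappa|z'-z|$ for $z'$ near $z$. By Stepanov's
theorem, $f$ is differentiable at almost all of these points, and
$|Df-I|\le3\kappa<1$ there. This completes the proof of Theorem A.

\section{Degenerate tangent relations}\label{degenerate}

\subsection{Examples}\label{examples}
In two-dimensional Minkowski space with null coordinates $(u,v)$, the map
$(u,v)\mapsto(\psi(u),\psi(v))$ is a causal homeomorphism for every increasing
homeomorphism $\psi$ of $\bR$. If $\psi'=0$ almost everywhere, then both
conclusions of Theorem \ref{main} fail.

The next example shows that degenerate tangent relations occur in every
dimension. It is close in spirit to the inequivalent H\"older extensions
constructed in \cite{Sb}.

\begin{example}
Let $k\ge1$. The formula $u=a^{2k+1}/(2k+1)+ab^{2k}$ defines a homeomorphism
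$(a,b)\mapsto(u,b)$ of $\bR^2$, which is a diffeomorphism off the origin. On
$\bR^n$ with coordinates $(u,b,x)$, $x\in\bR^{n-2}$, put
\[
g=-(du-2k\,ab^{2k-1}db)\,db+|dx|^2 ,
\]
with $\partial_u$ future-directed. The coefficient $ab^{2k-1}$ has a locally
bounded $b$-derivative, and its $u$-derivative is $O(|u|^{-1/(2k+1)})$. So $g$
is locally H\"older continuous with exponent $2k/(2k+1)$. Outside
$Z=\{u=b=0\}$ we have
\[
g=-(a^{2k}+b^{2k})\,da\,db+|dx|^2 .
\]
Hence the involution $f$ that interchanges $a$ and $b$ is an isometry outside
$Z$.

Both $a$ and $b$ are nondecreasing along causal curves, so a causal curve
meets $Z$ at most once. Its image is continuous, and causal away from that
point. Parametrized by a local time coordinate, the image is Lipschitz and
thus a causal curve. So $f$ is a causal homeomorphism. However,
\[
f(u,0,x)=\bigl(0,((2k+1)u)^{1/(2k+1)},x\bigr),
\]
and $f$ is not differentiable at any point of $Z$. The maps
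$z\mapsto r^{-1/(2k+1)}f(rz)$ converge, as $r\to0$, to a map whose range is a
null line.
\end{example}

So we cannot exclude degenerate tangent relations at a given point. Instead,
we show that they turn a local bound on a level set of $T$ into a global one.
For a blow-up $(f_k)$, put $T_k=t\circ f_k$. Let $E_c$ be the set of
accumulation points of sequences $(w_k)$ with $T_k(w_k)\ge c$.

\begin{theoremb}
Let $(f_k)$ be a blow-up with a degenerate tangent relation. Let
$z_0\ll z_1\ll z_2$ lie on a vertical line, and suppose that $f_k(z_0)=0$ and
$T_k(z_1)=1$ for all $k$. Assume that a compact set $K$ and an open set
$\Omega\supset K\cup I(z_0,z_2)$ satisfy
\[
E_0\cap J^-(z_2)\cap\Omega\subset K .
\]
Then $E_1\subset J^+(K)$.
\end{theoremb}

The proof is postponed to Section \ref{proofB}. The normalization in Theorem B
can always be achieved by the choice of $y_k$ and $m_k$.

\subsection{Application of Theorem B}
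We now prove Theorem \ref{main}. By Theorem A, it suffices to show that points
with a standard tangent relation are dense. Suppose, on the contrary, that all
tangent relations at points of $U$ are degenerate. In this subsection we use
the coordinates of the chart, and $J^\pm$ refers to the limit metric of the
blow-up in question.

We say that $p$ is an \emph{$r$-valley} if
\[
T(p+rw)<T(p+re_0)\quad\text{whenever }w=(t,x)\in B_{100}
\text{ and }t\le|x|/2-1 .
\]
Put $S_a=\{t\ge|x|/2-a\}$. Our assumption on the cones gives
$J^+(S_a)=S_a$.

\begin{claim}\label{start}
A touching point is an $r$-valley for all sufficiently small $r$.
\end{claim}

\begin{proof}
Let $p$ be a touching point with functional $L$. Blow up with $p_k=p$, any
$r_k\to0$, and $z_j=je_0$. Then $E_0\subset\{L\ge0\}$, and the set
$K=\{L\ge0\}\cap J^-(2e_0)$ is compact. Choose $a\ge1$ with
$K\subset S_{a-1}$. Theorem B, with $\Omega=\bR^n$, gives
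$E_1\subset S_{a-1}$.

Since $(r_k)$ was arbitrary, compactness shows that, for all small $r$,
\[
T(p+rw)<T(p+re_0)\le T(p+are_0)
\]
whenever $w\in B_{100a}$ and $t\le|x|/2-a$. Thus $p$ is an $ar$-valley.
\end{proof}

\begin{claim}\label{persist}
For each closed ball $B\subset U$ there is $r_0>0$ such that, for $p\in B$ and
$r\le r_0$, every $r$-valley $p$ is a $2r$-valley.
\end{claim}

\begin{proof}
Otherwise there are $p_k\to p\in B$ and $r_k\to0$ such that $p_k$ is an
$r_k$-valley but not a $2r_k$-valley. Blow up with $z_j=(j+1)e_0$. The first
property gives $E_0\cap B_{100}\subset S_1$. The set $K=S_1\cap J^-(3e_0)$ is
a compact subset of $B_{100}$. Theorem B, with $\Omega=B_{100}$, yields
$E_1\subset S_1$. But the second property gives a point of $E_1$ with
$t\le|x|/2-2$, a contradiction.
\end{proof}

By these claims, every touching point in $B$ is an $r$-valley for all
$r\le r_0$. By Lemma \ref{touch}, there are touching points
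$p_i=(t_i,x_i)\in B$, $i=1,2$, with
\[
0<|x_1-x_2|\le r_0,\qquad|t_1-t_2|\le|x_1-x_2|/4 .
\]
Put $r=|x_1-x_2|/8$. The point $w=(p_2-p_1)/r+e_0$ satisfies $|x|=8$ and
$|t|\le3$. Since $p_1$ is an $r$-valley, we get $T(p_2+re_0)<T(p_1+re_0)$.
Interchanging $p_1$ and $p_2$ gives the opposite inequality. This
contradiction proves Theorem \ref{main}.

\section{Proof of Theorem B}\label{proofB}

We return to coordinates in which both limit metrics are $\eta$. We have
$z_0\rel0$. The sequence $f_k(z_1)$ is bounded, so $z_1$ has an image with
$t=1$. Hence all points of $I(z_0,z_1)$ have images. All images of points of
$I^+(z_0)$ lie in $J^+(0)$, and all images of points of $I^+(z_1)$ satisfy
$t\ge1$.

\begin{claim}\label{V}
Let $w\in I(z_0,z_2)$ and $w\rel y$. Then every $\hat y\ll y$ with
$t(\hat y)>0$ has a preimage in $K$.
\end{claim}

\begin{proof}
Lift the segment from $y$ to $\hat y$, starting at $(w,y)$. The source
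component starts in $\Omega$ and stays in $E_0\cap J^-(z_2)$. It lies in $K$
as long as it lies in $\Omega$, so by continuity it never leaves $K$.
Therefore the lift reaches $\hat y$.
\end{proof}

\subsection{A hypersurface with a common image}

\begin{claim}\label{q}
There are a point $q$, a diamond $V\subset I(z_0,z_2)$ all of whose points
have images, and an open ball of vertical lines, each of which contains a
point of $V$ with image $q$. Moreover, one of the following holds.
\begin{enumerate}
\item[(I)] $t(q)>0$.
\item[(II)] $q=0$, and each of these lines has a last point with image $q$.
This point lies in $I(z_0,z_2)$ and also has an image with $t=1$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that $I(z_0,z_2)$ contains points $w\ll w'$ that have images,
and that some image of $w$ satisfies $t>0$. By Lemma \ref{alt}, $I(w,w')$
contains a diamond $V$ with vertical axis whose images all lie on one null
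line. These images satisfy $t>0$. If they all coincide, let $q$ be their
common value. Otherwise, two points $b\ll b'$ of the axis have distinct
images, and we take $q$ strictly between these images. A vertical line close
to the axis meets both $V\cap I^-(b)$ and $V\cap I^+(b')$. Lifting it, we find
on it a point of $V$ with image $q$. Thus (I) holds.

Suppose next that there are no such $w,w'$. Then $0$ is the only image of each
point of $V=I(z_0,z_1)$, and we put $q=0$. A vertical line close to the axis
meets $I(z_1,z_2)$. So it has a last point $w$ with image $0$, and
$w\in I(z_0,z_2)$. Lift the line upwards from $(w,0)$. If the source component
moved, it would give a pair of the excluded kind. Hence it stays at $w$, while
$t\to\infty$ in the target. Thus (II) holds.
\end{proof}

Our aim is to prove that
\begin{equation}\label{aim}
\text{for every $w\notin J^+(K)$, some $w'\gg w$ has an image in $J^-(q)$.}
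\end{equation}
This is clear if one of the vertical lines in Claim \ref{q} contains
arbitrarily high points with image $q$. We may therefore assume that each of
them has a last such point. Let $H$ be the set of these last points.

No two points $a,a'\in H$ satisfy $a\ll a'$. Otherwise $a+\delta e_0$ would
have an image for small $\delta>0$, and this image would equal $q$ by Lemma
\ref{lift}(a). So $H$ is the graph of a $1$-Lipschitz function $\psi$ on a
ball in $\bR^{n-1}$. By Lemma \ref{lift}(a),
\begin{equation}\label{out}
\text{no preimage of a point outside $J^-(q)$ lies in $I^-(H)$.}
\end{equation}

Let $a\in H$ be a point where $\psi$ is differentiable. The closed set
$J^-(a)\setminus I^-(H)$ lies in a single null ray issuing from $a$. Indeed,
if $a-s(1,\theta)\notin I^-(H)$ with $s>0$ and $|\theta|=1$, then
$\theta\cdot\nabla\psi\ge1$, so $\theta=\nabla\psi$. Similarly, the points of
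$H$ that are causally related to $a$ lie on one line. Since $n-1\ge2$, we can
therefore choose pairwise spacelike separated points $a_1,a_2,a_3\in H$ such
that each set
\[
\gamma_i=J^-(a_i)\setminus I^-(H)
\]
lies in a null ray issuing from $a_i$.

Lift short vertical segments upwards from $(a_i,q)$. Since $a_i$ is the last
point with image $q$, we obtain pairs $a_{ij}\rel y_{ij}$ with
$y_{ij}\in J^+(q)\setminus\{q\}$ and $a_{ij}\to a_i$ as $j\to\infty$. We may
assume that the directions of $y_{ij}-q$ converge. Call
$\hat y\in\partial J^-(q)\setminus\{q\}$ \emph{generic} if $q-\hat y$ has none
of the three limit directions. Generic points are dense in $\partial J^-(q)$.

A generic $\hat y$ satisfies $\hat y\ll y_{ij}$ for large $j$. Together with
\eqref{out}, this gives the following for generic $\hat y$:
\begin{equation}\label{limit}
\begin{gathered}
\text{if preimages of $\hat y+\sigma_je_0$ converge to $\hat z$ for some
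$\sigma_j\to0^+$,}\\
\text{then $\hat z\rel\hat y$ and $\hat z\in\gamma_1\cap\gamma_2\cap\gamma_3$.}
\end{gathered}
\end{equation}

\subsection{The vertex}

\begin{claim}\label{meet}
Two of the sets $\gamma_i$ have a common point $e\in J^+(K)$.
\end{claim}

\begin{proof}
In case (I), take a generic $\hat y$ with $t(\hat y)>0$. By Claim \ref{V}, a
point slightly below $\hat y$ has a preimage in $K$. For small $\sigma>0$, the
point $\hat y+\sigma e_0$ lies between that point and some $y_{1j}$. So it has
preimages, and these lie in a bounded subset of $J^+(K)$. Now apply
\eqref{limit}.

In case (II), let $y_i\ge0$ be an image of $a_i$ with $t(y_i)=1$. The sets
$I^-(y_i)\cap\{t=0\}$ are three open unit balls whose closures contain the
origin. Two of them intersect, say the first two. Hence there is
$\hat y\ll y_1,y_2$ with $t(\hat y)>0$. By Claim \ref{V}, it has a preimage
$e\in K$. By Lemma \ref{lift}(a) and \eqref{out}, we have
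$e\in\gamma_1\cap\gamma_2$.
\end{proof}

Say $e\in\gamma_1\cap\gamma_2$. Since $a_1$ and $a_2$ are spacelike separated,
the null vectors $a_1-e$ and $a_2-e$ are nonzero and not parallel. The points
beyond $e$ on the ray from $a_1$ therefore lie in $I^-(a_2)$. Thus
$\gamma_1\subset[e,a_1]$. Likewise $\gamma_2\subset[e,a_2]$, and
$\gamma_1\cap\gamma_2=\{e\}$.

\begin{claim}\label{ring}
Every generic point $\hat y$ satisfies $e\rel\hat y$.
\end{claim}

\begin{proof}
For large $j$, choose $\sigma_j\to0^+$ with $\hat y+\sigma_je_0\ll y_{1j}$.
Lift the segment from $y_{1j}$ down to $\hat y+\sigma_je_0$, starting at
$(a_{1j},y_{1j})$. The segment avoids $J^-(q)$, so the source component stays
in $J^-(a_{1j})\setminus I^-(H)$.

Put $D=|a_1-e|+1$. If infinitely many of these paths reached distance $D$ from
$a_1$, a limit point at that distance would lie in $\gamma_1$, which is
impossible. So for large $j$ the lifts reach their endpoints, and the
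resulting preimages are bounded. The claim follows from \eqref{limit}.
\end{proof}

\begin{claim}\label{below}
There is a pair $z_*\rel y_*$ with $z_*\le e$, $z_*\ne e$ and $y_*\in J^-(q)$.
\end{claim}

\begin{proof}
Take a generic $\hat y$, and lift the vertical line downwards from
$(e,\hat y)$. The target component stays in $J^-(q)$. So it suffices to show
that the source component moves. If it does not, then
$e\rel\hat y-\sigma e_0$ for all $\sigma>0$. Take a point $w\in V$ with
$w\ll a_1$. For large $\sigma$, the point $\hat y-\sigma e_0$ lies in the
chronological past of an image of $w$. Then $e\le w\ll a_1$, contradicting
$e\in\gamma_1$.
\end{proof}

\subsection{Completion of the proof}
We prove \eqref{aim}. Let $w\notin J^+(K)$. Then $w\notin J^+(e)$. For a unit
vector $\theta\in\bR^{n-1}$, put $\zeta_\theta(t,x)=t-\theta\cdot x$. The
inequality $\zeta_\theta(w-e)<0$ holds for a nonempty open set of $\theta$,
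and $\zeta_\theta(z_*-e)<0$ holds for all $\theta$ but at most one. Choose
$\theta$ satisfying both. For small $\sigma>0$ and large $s$, the point
\[
w'=e-\sigma e_0+s(1,\theta)
\]
satisfies $w'\gg w$, $w'\gg z_*$ and $w'\notin J^+(e)$.

Lift the segment $[z_*,w']$, starting at $(z_*,y_*)$. Suppose that the lift
contains a pair $z\rel y$ with $y\notin J^-(q)$. The convex open set $I^-(y)$
contains points outside $J^-(q)$, and also contains $I^-(y_*)\subset I^-(q)$.
So it contains a generic point. Claim \ref{ring} and Lemma \ref{lift}(a) now
give $e\le z\le w'$, a contradiction. Hence the target component stays in the
compact set $J^+(y_*)\cap J^-(q)$, and the lift reaches $w'$. This proves
\eqref{aim}.

Finally, suppose that there is a point $w\in E_1\setminus J^+(K)$, and take
$w'$ as in \eqref{aim}. Along a subsequence, there are $w_k\to w$ with
$T_k(w_k)\ge1$. The points $f_k(w_k)$ lie in the causal past of a sequence
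converging to an image of $w'$ in $J^-(q)$. So they are bounded, and $w$ has
an image $y\le q$ with $t(y)\ge1$. Choose $\hat y\ll y$ with $t(\hat y)>0$.
Then $\hat y\ll q$, and $q$ is an image of a point of $V$. By Claim \ref{V},
$\hat y$ has a preimage in $K$. Lemma \ref{lift}(a) gives $w\in J^+(K)$, a
contradiction. The proof of Theorem B is complete.

\end{document}
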